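\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{mproposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{o_{\PP}}
\newcommand{\Op}{O_{\PP}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\asyeq}{\stackrel{\cdot}{\sim}}
\newcommand{\cre}{\mathrm{cre}}
\newcommand{\unadj}{\mathrm{unadj}}
\newcommand{\ReM}{\mathrm{ReM}}
\newcommand{\tp}{\theta_{\perp}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}

\title{Rerandomization with moderately high-dimensional covariates:\\
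asymptotic normality, inference and minimax optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rerandomization uses covariates at the design stage by discarding poorly
balanced assignments. When the number of covariates $p$ is proportional to the
sample size $n$, a fixed proportional reduction of imbalance requires an
exponentially small acceptance probability, which the existing asymptotic
theory does not cover. We develop the theory in this regime for equal arms and
Gaussian covariates. No outcome model is assumed: with high probability, our
approximations hold simultaneously for all potential outcomes. We show that
linear and quadratic statistics of the accepted assignment behave like those of
an explicit Gaussian vector. Consequently, the difference in means and a family
of debiased regression adjustments are asymptotically normal and admit valid
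confidence intervals. The classical variance reduction formula remains correct
once $R^2$ is replaced by the adjusted $R^2$. Rerandomization followed by
adjustment is asymptotically minimax, with the exact constant, among all
estimators and all designs of at least the same entropy. Among all designs, we
locate the minimax risk in a narrow interval. For small $\alpha=p/n$, the
relative cost of unknown regression coefficients is about
$e^{-1}\alpha4^{-1/\alpha}$, compared with at least $\alpha$ under complete
randomization.
\end{abstract}

\section{Introduction}

Random assignment allows a treatment to be evaluated using only the known
distribution of the assignment \citep{fisher}. In this randomization-based
approach the potential outcomes are held fixed, and covariates serve only to
improve precision. They can be used in the analysis, through regression
adjustment \citep{lin}, or in the design, through rerandomization \citep{mr}.

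The analysis stage is now well understood for many covariates. Building on
\citet{leiding}, \citet{lyw} proved that a debiased adjustment is
asymptotically normal under complete randomization even if the dimension $p$ is
proportional to the sample size $n$. They also found that dimension has a price:
the adjustment beats the difference in means only if the covariates are
sufficiently predictive relative to $p/n$. They proposed rerandomization in the
same regime as an open direction. Behind this proposal is a more basic question.
How much of the price of many covariates is unavoidable, and how much is due to
having randomized completely?

In this paper, we study both questions for experiments with equal arms and
Gaussian covariates. We obtain the limiting distributions of the unadjusted and
adjusted estimators under rerandomization, construct confidence intervals, and
prove lower bounds over all designs and estimators. Almost all of the price
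turns out to be avoidable, without any model for the outcomes. For example, with
$p=n/2$, additive effects and arbitrarily strong covariates, the worst-case risk
of every estimator under complete randomization is at least twice the residual
mean square. For the best design this factor is between $1.016$ and $1.031$, and
rerandomization achieves the upper figure.

We use the following notation. The Euclidean norm of a vector or array is
$\|\cdot\|$, and its largest absolute entry is $\|\cdot\|_\infty$. The operator
and Frobenius norms of a matrix are $\|\cdot\|_2$ and $\|\cdot\|_F$. The
entrywise product is $\circ$, the diagonal matrix built from a vector $v$ is
$D_v$, and the vector of diagonal entries of $A$ is $\diag(A)$. We put $d=n-1$,
$\alpha=p/d$ and $P=I-\one\one^\top/n$. The hat matrix $H$ is the orthogonal
projection onto the span of the centered covariate columns.

\subsection{Framework, literature review and overview of contributions}

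There are $n$ units, with $n$ even. Unit $i$ has covariates $X_i\in\R^p$,
potential outcomes $Y_i(1),Y_i(0)$ and effect $\tau_i=Y_i(1)-Y_i(0)$. We set
$W_i=1$ if the unit is treated and $W_i=-1$ otherwise, and write $Y_i$ for its
observed outcome. The target is $\bar\tau=n^{-1}\sum_i\tau_i$. Define the
centered vectors $\mu$ and $\delta$ by
\[
\mu_i=\tfrac12\{Y_i(1)+Y_i(0)-\bar Y(1)-\bar Y(0)\},\qquad
\delta_i=\tfrac12(\tau_i-\bar\tau).
\]
Complete randomization treats $n/2$ units chosen uniformly at random. The
difference in means $\hat\tau_\unadj=2W^\top Y/n$ then has variance
$\sigma_\cre^2/n$. This variance, the squared multiple correlation and the
variance of the individual effects are given by
\[
\sigma^2_\cre=4\|\mu\|^2/d,\qquad R^2=\|H\mu\|^2/\|\mu\|^2,\qquad
S_\tau^2=4\|\delta\|^2/d .
\]
Let $\bar X_1,\bar X_0$ be the covariate means of the two arms, and $S_X^2$ the
sample covariance matrix of all the covariates. The Mahalanobis distance between
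the arms is
\[
M=\frac n4(\bar X_1-\bar X_0)^\top S_X^{-2}(\bar X_1-\bar X_0)=d\,U(W),
\qquad\text{where}\quad U(x):=x^\top Hx/n .
\]
Its mean under complete randomization is $p$. For $\theta\in(0,1)$, the
rerandomization design $\ReM(\theta)$ is complete randomization conditioned on
$M\le\theta p$.

\citet{mr} showed, under a normal approximation, that rerandomization multiplies
the variance of $\hat\tau_\unadj$ by $1-(1-v)R^2$, where $v$ is the factor by
which it reduces the mean of $M$. For fixed $p$, \citet{ldr} derived the
limiting distribution and \citet{liding} added regression adjustment.
\citet{wangli} allowed $p$ to grow and the acceptance probability to vanish.
Their argument requires the acceptance probability to dominate a Berry--Esseen
error, and gives the precision of perfect balance for $p=o(\log n)$. In our
regime the acceptance probability is $e^{-\Theta(n)}$, so a normal approximation
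under complete randomization says nothing about the accepted assignments.

Other designs balance covariates by optimization \citep{kallus} or by
discrepancy algorithms \citep{hssz,cytrynbaum}. In particular, \citet{hssz}
bound the variance of the Gram--Schmidt walk for arbitrary covariates and
describe a trade-off between balance and robustness. \citet{cytrynbaum} obtains
minimax rates over designs for an unadjusted estimator in a superpopulation.
\citet{sdt} obtain sharp minimax constants over designs and estimators without
covariates. \citet{tmr} identify the scale $2^{-n/p}$ of the best possible
balance of Gaussian vectors. The existence of a well-balanced assignment does
not, however, give a good design: the design must also protect against outcomes
that are aligned with the assignments it uses.

Our main contribution is a Gaussian equivalence theorem for $\ReM(\theta)$ that
is uniform over such outcomes. Section~\ref{sec:dim} treats the difference in
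means. Section~\ref{sec:adj} states the equivalence theorem and applies it to
regression adjustment and minimax risk. Section~\ref{sec:inf} gives confidence
intervals, Section~\ref{sec:just} discusses the assumptions, and
Section~\ref{sec:con} concludes. All proofs are in the Supplement.

\section{The difference in means under rerandomization}\label{sec:dim}

We regard the covariates as one draw from a Gaussian distribution, on which the
inference is conditional.

\begin{assumption}\label{a:x}
The $X_i$ are independent draws from a normal distribution with any mean and any
nonsingular covariance matrix, and $\alpha\to\alpha_0\in(0,1)$.
\end{assumption}

The potential outcomes may depend on the whole covariate matrix in an arbitrary
way. We write $\PP_\theta$ and $\E_\theta$ for probability and expectation over
the assignment alone. The symbols $\op$ and $\Op$ refer to all sources of
randomness. The notation $T_n\asyeq\cN(0,1)$ means that
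$\sup_t|\PP_\theta(T_n\le t)-\Phi(t)|=\op(1)$.

The threshold cannot be arbitrarily small. For $\alpha,\theta\in(0,1)$, put
\[
s=s(\alpha,\theta)=\frac12\Big\{\alpha\log\frac1\theta
+(1-\alpha)\log\frac{1-\alpha}{1-\alpha\theta}\Big\},\qquad
\chi=\chi(\alpha,\theta)=\frac{\alpha(1-\theta)}{1-\alpha\theta},
\]
and let $I_0(q)=\frac12\{(1+q)\log(1+q)+(1-q)\log(1-q)\}$. Define
$\theta_-(\alpha)$ as the solution of $s=\log2$, and $\theta_+(\alpha)$ as the
infimum of the values of $\theta$ for which
\begin{equation}\label{eq:T}
s<I_0\big(\sqrt{1-e^{-2s/\chi}}\,\big).
\end{equation}

\begin{assumption}\label{a:theta}
The threshold $\theta$ is fixed and $\theta_+(\alpha_0)<\theta<1$.
\end{assumption}

Section~\ref{sec:just} shows that no assignment is acceptable below $\theta_-$,
and compares $\theta_+$ with $\theta_-$. Our last assumption is implied by
Assumptions 2--4 of \citet{lyw}. We need it for normality and inference, but not
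for statements about mean squared error.

\begin{assumption}\label{a:y}
We have $\|\mu\|^2+\|\delta\|^2=\Op(n)$,
$\|\mu\|_\infty+\|H\mu\|_\infty+\|\delta\|_\infty=\op(\sqrt n)$ and
$\{\sigma^2_\cre(1-R^2)\}^{-1}=\Op(1)$.
\end{assumption}

Define
\[
u=\alpha\theta,\qquad \tp=\frac{1-u}{1-\alpha},\qquad
\Sigma=\theta H+\tp(P-H).
\]
Let $p_a$ be the probability that a $\mathrm{Beta}(p/2,(d-p)/2)$ variable is at
most $u$. It satisfies $p_a=e^{-ns+o(n)}$.

\begin{theorem}\label{t:dim}
Suppose that Assumptions~\ref{a:x} and~\ref{a:theta} hold.
\begin{itemize}
\item[(i)] The fraction of equal-arm assignments that are acceptable is
$p_a\{1+\Op(n^{-1/2})\}$.
\item[(ii)] $\|\E_\theta WW^\top-\Sigma\|_2=\Op(n^{-1/5})$.
\item[(iii)] If Assumption~\ref{a:y} also holds, then
$\sqrt n(\hat\tau_\unadj-\bar\tau)/\sigma_0\asyeq\cN(0,1)$, where
\[
\sigma_0^2=\sigma^2_\cre\Big\{1-(1-\theta)\frac{R^2-\alpha}{1-\alpha}\Big\}.
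\]
\end{itemize}
\end{theorem}

The ratio $(R^2-\alpha)/(1-\alpha)$ is exactly the adjusted $R^2$. The classical
formula therefore overstates the gain. Moreover, unlike in fixed dimension,
rerandomization can increase the variance. This happens when $R^2<\alpha$, and
the factor is at most $\tp$. Such a loss is unavoidable: any equal-arm design
with $\E M\le\theta p$ has $\tr\{(P-H)\E WW^\top\}\ge n(1-u)$, so $\E WW^\top$
has an eigenvalue of at least $\tp$. By part (ii), rerandomization is
asymptotically as robust as its level of balance permits.

\section{Debiased regression adjustment under rerandomization}\label{sec:adj}

Let $\hat e_i$ be $Y_i$ minus the mean outcome of its own arm. For $\gamma\ge0$,
define
\begin{equation}\label{eq:est}
\hat\tau(\gamma)=\hat\tau_\unadj-\frac{2\gamma}{n}
\Big\{W^\top H\hat e-\theta\tp\sum_{i=1}^nH_{ii}W_i\hat e_i\Big\}.
\end{equation}
The leverage correction follows \citet{leiding} and \citet{lyw}. At
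$\theta=\gamma=1$, \eqref{eq:est} is the estimator of the latter paper, up to a
factor $(n-1)/(n-2)$ on $W^\top H\hat e$. Rerandomization changes the bias, which
explains the multiplier $\theta\tp$. The parameter $\gamma$ combines adjusted
and unadjusted estimators, as in \citet{jiang}.

The estimator contains a quadratic form in $W$, so we need more than a limit
theorem for linear statistics. For a vector $y$ and a symmetric matrix $A$, put
\begin{gather*}
F_{y,A}(x)=y^\top x+x^\top Ax-\tr(\Sigma A),\\
\e_1=\|\diag(\Sigma A\Sigma)\|+\frac{|\tr(HA)|+|\tr(PA)|}{\sqrt n},\qquad
\e_2=\|\Sigma y\|_\infty+\|A\|_2 .
\end{gather*}
The quantity $\e_1$ measures the alignment of the quadratic form with the
statistics $W_i^2$ and $M$, which the design constrains. The quantity $\e_2$ is a
Lindeberg-type term.

\begin{theorem}[Gaussian equivalence]\label{t:ge}
Suppose that Assumptions~\ref{a:x} and~\ref{a:theta} hold, and let
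$g\sim\cN(0,\Sigma)$ given the covariates. For every integer $k\ge1$ there is
$K_n=\Op(1)$, depending only on $k$ and the covariates, such that
\[
\big|\E_\theta F_{y,A}(W)^k-\E_gF_{y,A}(g)^k\big|
\le K_n\big(n^{-1/5}+\e_1+1\{k\ge4\}\,\e_2\big)
\]
simultaneously for all $\|y\|\le1$ and $\|A\|_F\le1$.
\end{theorem}

We briefly review the related probability literature. The design $\ReM(\theta)$
is a hard-constraint version of the random orthogonal model of \citet{mpr}.
\citet{bs} computed its high-temperature free energy by the second moment
method, and \citet{openai} gives a formula at all temperatures. These results
are on the exponential scale. For the Sherrington--Kirkpatrick model,
\citet{eg} and \citet{bsxy} control the covariance matrix in operator norm, and
\citet{fxz} prove central limit theorems for spin models at high temperature.
Theorem~\ref{t:ge} controls all moments, uniformly over linear and quadratic
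statistics.

The proof uses no mixing property of the design. We replace the law of complete
randomization by a polynomial of fixed degree times the uniform measure on a
sphere. This is in the spirit of low-degree truncation \citep{kwb}, applied here
to the assignment distribution. A second moment calculation shows that, even
after conditioning on the exponentially rare event $M\le\theta p$, the
replacement changes every moment tensor by an arbitrarily small power of $n$.
This accuracy is what gives uniformity. The remaining spherical integrals are
evaluated by Wick's formula.

To state the consequences for $\hat\tau(\gamma)$, define the explained and
residual mean squares
\[
v_1=\frac{4\|H\mu\|^2}{p}=\frac{\sigma^2_\cre R^2}{\alpha},\qquad
v_2=\frac{4\|(P-H)\mu\|^2}{d-p}=\frac{\sigma^2_\cre(1-R^2)}{1-\alpha}.
\]
Let $\Psi_\gamma(a,b)=u\{1-\gamma(1-u)\}^2a+(1-u)(1+\gamma u)^2b$, and put
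\begin{equation}\label{eq:sig}
\sigma^2_\gamma=\Psi_\gamma(v_1,v_2)+\gamma^2u(1-u)S_\tau^2
=\Psi_\gamma(v_1+S_\tau^2,v_2+S_\tau^2)-S_\tau^2 .
\end{equation}
At $\gamma=0$ this is the variance in Theorem~\ref{t:dim}.

\begin{theorem}\label{t:adj}
Suppose that Assumptions~\ref{a:x} and~\ref{a:theta} hold, and fix
$\bar\gamma<\infty$.
\begin{itemize}
\item[(i)] Uniformly over all potential outcomes and all
$\gamma\in[0,\bar\gamma]$,
\[
\big|n\E_\theta\{\hat\tau(\gamma)-\bar\tau\}^2-\sigma_\gamma^2\big|
\le\op(1)\,(\sigma_\cre^2+S_\tau^2).
\]
\item[(ii)] If Assumption~\ref{a:y} also holds, then
$\sqrt n\{\hat\tau(\gamma)-\bar\tau\}/\sigma_\gamma\asyeq\cN(0,1)$ for any
$\gamma\in[0,\bar\gamma]$ determined by the covariates and potential outcomes.
\end{itemize}
\end{theorem}

As a check, setting $\theta=\gamma=1$ in \eqref{eq:sig} gives
$\{(1+\alpha)^2-(1+2\alpha)R^2\}\sigma^2_\cre+\alpha(1-\alpha)S^2_\tau$, which is
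consistent with Corollary 1 of \citet{lyw}. In terms of $v_1$, $v_2$ and
$S_\tau^2$, the only effect of rerandomization on \eqref{eq:sig} is to replace
the dimension ratio $\alpha$ by $\alpha\theta$.

\subsection{Minimax optimality over designs and estimators}

Over $\gamma\ge0$, the function $\Psi_\gamma(a,b)$ is minimized at
\[
\gamma_*(a,b)=\frac{(a-b)_+}{(1-u)a+ub}.
\]
For $a\ge b>0$ its minimum is $\{u/a+(1-u)/b\}^{-1}$. We now show that the
resulting risk cannot be improved.

Fix $a_1\ge a_2>0$ and $T\ge0$. Let $\mathcal C$ contain all potential outcomes
with $v_1\le a_1$, $v_2\le a_2$ and $S_\tau^2\le T$. A design is any distribution
$\nu$ on $\{-1,1\}^n$; it may depend on the covariates and need not have equal
arms. Define
\[
\mathcal R(\nu)=\inf_{\hat\tau}\sup_{\mathcal C}\,
n\E_\nu(\hat\tau-\bar\tau)^2,\qquad
V(t)=\Big(\frac{t}{a_1+T}+\frac{1-t}{a_2+T}\Big)^{-1}-T,
\]
where the infimum is over all estimators, including biased and nonlinear ones.

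\begin{theorem}\label{t:mm}
Suppose that Assumption~\ref{a:x} holds, and write
$\theta_\pm=\theta_\pm(\alpha_0)$.
\begin{itemize}
\item[(i)] Under Assumption~\ref{a:theta}, the infimum of $\mathcal R(\nu)$ over
designs whose Shannon entropy is at least that of $\ReM(\theta)$ equals
$V(\alpha_0\theta)+\op(1)$. This value is attained by $\ReM(\theta)$ and
$\hat\tau(\gamma)$ with $\gamma=\gamma_*(a_1+T,a_2+T)$.
\item[(ii)] Over all designs,
\[
V(\alpha_0\theta_-)-\op(1)\le\inf_\nu\mathcal R(\nu)
\le V(\alpha_0\theta_+)+\op(1).
\]
For complete randomization, $\mathcal R(\nu)\ge V(\alpha_0)-\op(1)$.
\end{itemize}
\end{theorem}

To interpret the result, take $T=0$ and let $a_1\to\infty$ after $n\to\infty$.
Then $V(t)\to a_2/(1-t)$, and the factor $1/(1-t)$ is the price of unknown
regression coefficients. At $\alpha_0=1/2$ we have $\theta_-\approx0.0318$ and
$\theta_+\le0.06$, which gives the figures in the introduction. As
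$\alpha_0\to0$, Proposition~\ref{p:thr} below shows that the two bounds on the
relative excess risk are asymptotically equal, both being
\[
\{1+o(1)\}\,e^{-1}\alpha_0\,4^{-1/\alpha_0}.
\]
Under complete randomization the relative excess risk is at least
$\alpha_0/(1-\alpha_0)$.

\section{Inference}\label{sec:inf}

The second expression in \eqref{eq:sig} suggests a simple variance estimator. Put
\[
\hat v_1=\frac{4\hat e^\top H\hat e}{p},\qquad
\hat v_2=\frac{4\hat e^\top(P-H)\hat e}{d-p},\qquad
\hat\sigma^2_\gamma=\Psi_\gamma(\hat v_1,\hat v_2),\qquad
\hat\gamma=\gamma_*(\hat v_1,\hat v_2).
\]

\begin{theorem}\label{t:inf}
Under Assumptions~\ref{a:x}--\ref{a:y}, we have
$\hat\sigma_\gamma^2=\sigma_\gamma^2+S_\tau^2+\op(1)$, uniformly over bounded
$\gamma$. Moreover, with $\sigma_*^2=\min_{\gamma\ge0}\sigma^2_\gamma$,
\[
\sqrt n\{\hat\tau(\hat\gamma)-\bar\tau\}/\sigma_*\asyeq\cN(0,1),\qquad
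\hat\sigma^2_{\hat\gamma}=\sigma_*^2+S_\tau^2+\op(1).
\]
\end{theorem}

Wald intervals based on these estimators are thus asymptotically conservative.
Their variance inflation is $S_\tau^2$, the same as for Neyman's interval, and
they are asymptotically exact for additive effects. The estimator
$\hat\tau(\hat\gamma)$ needs no knowledge of $(a_1,a_2,T)$. Its asymptotic
variance never exceeds that of the difference in means under the same design.

\section{Justification of assumptions}\label{sec:just}

We begin with Assumption~\ref{a:theta}.

\begin{mproposition}\label{p:thr}
For every $\alpha\in(0,1)$ we have $\theta_-(\alpha)\le\theta_+(\alpha)<1$, and
\eqref{eq:T} holds for all $\theta\in(\theta_+(\alpha),1)$. As $\alpha\to0$, both
thresholds are $\{1+o(1)\}e^{-1}4^{-1/\alpha}$. Under Assumption~\ref{a:x}, if
$\theta<\theta_-(\alpha_0)$, then with probability tending to one there is no
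acceptable assignment.
\end{mproposition}

Condition \eqref{eq:T} is easy to check. At $(\alpha,\theta)=(1/2,0.06)$ it reads
$0.538<0.566$. At $(1/4,0.002)$ it reads $0.669<0.684$, while
$\theta_-(1/4)\approx0.00165$.

Drawing from $\ReM(\theta)$ by rejection takes exponential time. For moderate
thresholds this can be avoided.

\begin{mproposition}\label{p:alg}
Suppose that Assumptions~\ref{a:x} and~\ref{a:theta} hold and that
$\theta>1/(1+\sqrt{1-\alpha_0})$. There is a polynomial-time algorithm whose
output, with probability tending to one over the covariates, is within total
variation distance $e^{-n}$ of $\ReM(\theta)$.
\end{mproposition}

Finally, consider Assumption~\ref{a:x}. We use it only through the fact that the
range of $H$ is a uniformly distributed subspace of $\one^\perp$. Since outcomes
are unrestricted, the assumption can sometimes be enforced. Suppose that the raw
covariate columns are independent and that each has exchangeable entries.
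Replace each column by a fresh standard normal sample arranged in the same order,
breaking ties at random. The resulting scores are exactly Gaussian, and our
results apply with $R^2$ computed from these scores.

Some condition on the covariates is necessary. If they are indicators of strata
of odd size $m$, then $\alpha_0=1/m$ and every equal-arm assignment has
$M\ge p/m$. In contrast, $\theta_+(1/m)$ is exponentially small in $m$.

\section{Conclusion}\label{sec:con}

With proportionally many Gaussian covariates, rerandomization supports normal
inference without an outcome model, and it can remove nearly all of the cost of
adjustment. Followed by a debiased adjustment, it is asymptotically minimax for
the amount of randomness it retains.

Several questions remain open. We have not treated thresholds in
$[\theta_-,\theta_+]$, so the unrestricted minimax risk is bracketed but not
determined exactly. We provide an efficient sampler only in the range of
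Proposition~\ref{p:alg}; for smaller thresholds our results describe what is
statistically possible. The proofs also use rotation invariance and equal arms in
an essential way, and extending them to general covariate distributions or
unequal arms would require new arguments.

\newpage
\appendix
\begin{center}\bf\large SUPPLEMENT\end{center}

Appendix~\ref{s:A} collects auxiliary lemmas. Appendix~\ref{s:B} replaces the
assignments by a signed measure on a sphere. Appendix~\ref{s:C} proves
Theorem~\ref{t:ge} and Theorem~\ref{t:dim}(i)--(ii). Appendix~\ref{s:D} proves
Theorems~\ref{t:adj} and~\ref{t:inf}; Theorem~\ref{t:dim}(iii) is the case
$\gamma=0$ of Theorem~\ref{t:adj}(ii). Appendix~\ref{s:E} proves
Theorem~\ref{t:mm}, and Appendix~\ref{s:F} proves Propositions~\ref{p:thr}
and~\ref{p:alg}.

\medskip\noindent{\bf Notation and definitions.}
Assumptions~\ref{a:x} and~\ref{a:theta} are in force in
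Appendices~\ref{s:A}--\ref{s:D}, and $n$ is sufficiently large. Positive
constants $c,C$ may depend on $\alpha_0$, $\theta$ and other fixed parameters,
but not on $n$, the covariates or the outcomes. Let
$\mathbb S=\{x\in\one^\perp:\|x\|^2=n\}$, a sphere in a space of dimension $d$,
and let $\varsigma$ be its uniform probability measure. Let $\pi$ be the law of
$W$ under complete randomization; it is supported on $\mathbb S$. Put
\[
\Xi=H-\alpha P,\qquad h=\diag(\Xi),\qquad \langle B\rangle=\tr(B)/d .
\]
Note that $\langle\Sigma\rangle=1$ and $\langle\Xi\rangle=0$. Under
Assumption~\ref{a:x}, $H$ has the law of $OH_0O^\top$, where $H_0$ is a fixed
projection and $O$ is a Haar rotation of $\one^\perp$.

\section{Some useful lemmas}\label{s:A}

\begin{lemma}\label{l:hat}
(i) The variables $\sqrt n\,\Xi_{ij}$ are uniformly sub-Gaussian. In particular,
$\|\Xi\|_\infty=\Op(\sqrt{\log n/n})$ and $\|h\|=\Op(1)$.

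(ii) Uniformly over $v\perp\one$ and over $B,B'$ in the linear span of $H$ and
$P$,
\[
\|(B\circ B')v-\langle B\rangle\langle B'\rangle v\|
\le\op(1)\|B\|_2\|B'\|_2\|v\|.
\]
\end{lemma}

\begin{proof}
If a function of $O$ is $\ell$-Lipschitz in Frobenius norm, it deviates from its
mean by more than $t$ with probability at most $2\exp(-cnt^2/\ell^2)$
\citep[Theorem 5.17]{meckes}. The map $O\mapsto H$ is $2$-Lipschitz and
$\E H=\alpha P$. This gives (i).

For (ii), write $B=\langle B\rangle P+b\,\Xi$ with $|b|\le2\|B\|_2$, and likewise
for $B'$. We have $(P\circ P)v=(1-2/n)v$ and $P\circ\Xi=D_h-\Xi/n$. By
permutation symmetry, $\E(\Xi\circ\Xi)=c_1I+c_2\one\one^\top$ with $c_1=O(1/n)$.
It remains to prove $\|Z\|_2=\op(1)$ for $Z=\Xi\circ\Xi-\E(\Xi\circ\Xi)$.

Let $\mathcal T=\{v:\|v\|\le1,\ \|v\|_\infty\le n^{-1/4}\}$. For
$v\in\mathcal T$ and $\|v'\|\le1$, the function
$v^\top(\Xi\circ\Xi)v'=\tr(D_v\Xi D_{v'}\Xi)$ is $4n^{-1/4}$-Lipschitz in $O$,
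because $\|D_v\Xi D_{v'}\|_F\le\|v\|_\infty\|v'\|$. Both $\mathcal T$ and the
unit ball have $1/4$-nets of size at most $9^n$, each in the norm of which it is
the unit ball. A union bound over the nets gives
$\sup_{v\in\mathcal T}\|Zv\|=\Op(n^{-1/4})$. Any unit vector is the sum of a
vector in $\mathcal T$ and a vector of $\ell_1$ norm at most $n^{1/4}$. By (i),
the largest column norm of $Z$ is $\Op(n^{-1/2}\log n)$. Hence
$\|Z\|_2=\Op(n^{-1/4}\log n)$.
\end{proof}

For fixed $x\in\mathbb S$, the variable $U(x)$ has the
$\mathrm{Beta}(p/2,(d-p)/2)$ law. The same is true for fixed $H$ and
$x\sim\varsigma$. Let $\varphi$ be this beta density, and let $p_s$ be its mass
on the interval $[u-n^{-3/4},u]$.

\begin{lemma}\label{l:beta}
We have $c\varphi(u)/n\le p_a\le\varphi(u)$, $p_a=e^{-ns+o(n)}$ and
$1-p_s/p_a\le e^{-cn^{1/4}}$.
\end{lemma}

\begin{proof}
The function $\log\varphi$ is concave. Its derivative is $O(n)$ near $u$, and at
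$u$ it equals $\frac n2\{1/\theta-1/\tp+o(1)\}\ge cn$. This gives the first
claim. It also gives $\varphi(t-n^{-3/4})\le e^{-cn^{1/4}}\varphi(t)$ for
$t\le u$, and hence the last claim. Stirling's formula gives
$\varphi(u)=e^{-ns+o(n)}$.
\end{proof}

\begin{lemma}\label{l:mix}
Fix an integer $K$ and real numbers $a,b$. For large $N$ there is a signed
measure $\omega$ on $[1,1+KN^{-1/2}]$, with total variation bounded in $N$, such
that
\[
\int t^j\,\omega(\mathrm dt)=m_j:=\prod_{i=1}^j\Big(1+\frac{a+bi}{N}\Big)^{-1},
\qquad0\le j\le K .
\]
\end{lemma}

\begin{proof}
For $r\ge1$, the coefficient of $N^{-r}$ in $\log m_j$ is a polynomial in $j$ of
degree at most $r+1\le2r$. So the coefficient of $N^{-r}$ in $m_j$ is a
polynomial in $j$ of degree at most $2r$. The prescribed value of
$\int(t-1)^i\,\omega(\mathrm dt)$ is the $i$th forward difference of
$j\mapsto m_j$ at zero. This difference annihilates the terms with $2r<i$, so it
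is $O(N^{-i/2})$. Thus the prescribed moments of $\sqrt N(t-1)$ up to order $K$
are bounded. Match them with weights on $\{0,1,\dots,K\}$ by inverting a fixed
Vandermonde matrix.
\end{proof}

The next lemma is a form of the generalized H\"older inequality \citep{finner}.

\begin{lemma}\label{l:cs}
Let each of finitely many arrays $\phi_a$ be indexed by a nonempty subset of the
labels $i_1,\dots,i_r\in\{1,\dots,n\}$. If $i_v$ occurs in $m_v$ arrays, then
\[
\sum_{i_1,\dots,i_r}\prod_a|\phi_a|\le\prod_a\|\phi_a\|\prod_vn^{(1-m_v/2)_+}.
\]
\end{lemma}

\begin{proof}
Add vectors of ones, each of norm $\sqrt n$, until every label occurs in at least
two arrays. For two or more vectors,
$\sum_i\prod_a|\phi_a(i)|\le\prod_a\|\phi_a\|$. Apply this to one label at a
time, replacing each array that contains it by its Euclidean norm in that label.
\end{proof}

\section{From the assignments to the sphere}\label{s:B}

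Define
\[
L(x)=p_s^{-1}\,1\{u-n^{-3/4}\le U(x)\le u\},\qquad x\in\mathbb S.
\]
Then $\E L(x)=1$ for every $x$, and $\int L\dd\varsigma=1$ for every $H$. For an
integer $D$, let $\rho_D$ be the unique polynomial function on $\mathbb S$ of
degree at most $D$ such that
\[
\int F\rho_D\dd\varsigma=\int F\dd\pi
\quad\text{for all polynomials $F$ of degree at most $D$}.
\]
It exists by the Riesz representation theorem and does not depend on $H$. The
goal of this appendix is the following result.

\begin{proposition}\label{p:red}
(i) $\int L\dd\pi=1+\Op(n^{-1/2})$.

(ii) For fixed integers $k\ge0$, $J\ge1$ and $D\ge4J$,
\[
\E\Big\|\int x^{\otimes k}L\dd\pi-\int x^{\otimes k}L\rho_D\dd\varsigma\Big\|^2
=O(n^{k/2-J}).
\]
\end{proposition}

By rotation invariance, $\E\{L(x)L(x')\}=G(q)$ depends only on the overlap
$q=x^\top x'/n$. By dominated convergence $G$ is continuous, and clearly
$G\le1/p_s$. Let
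\[
f_m(q)=c_m\,e^{-(m-3)I_1(q)},\qquad I_1(q)=-\tfrac12\log(1-q^2),\qquad
c_m\asymp\sqrt m,
\]
be the density of the inner product of two independent uniform unit vectors in
$\R^m$, extended by zero outside $(-1,1)$. Put $f=Gf_d$. Under $\pi\otimes\pi$
the overlap has mass function
\[
\pi_n(q)=\binom{n/2}{j}^2\Big/\binom{n}{n/2},\qquad q=4j/n-1,\quad 0\le j\le n/2.
\]

\begin{lemma}\label{l:ov}
(i) For each fixed $r$, the function $f$ is a probability density of class $C^r$
on $\R$, and
\[
\int|f^{(r)}|\le Cn^{r/2},\qquad\int|\sqrt n\,q|^rf(q)\dd q\le C,\qquad
f(q)\le Cne^{-cnq^2}.
\]
The same bounds hold for $f_d$.

(ii) $\{1+G(q)\}\pi_n(q)\le Cn^2e^{-cnq^2}$.
\end{lemma}

\begin{proof}
By Fubini's theorem, $f$ is the density of the overlap of two independent draws
from $L\dd\varsigma$, averaged over $H$. Decomposing the draws along $H$ and
$P-H$ shows that, for every $H$, this overlap has the law of
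\[
b_1r_1+b_2r_2,\qquad b_1=\sqrt{U_1U_2},\quad b_2=\sqrt{(1-U_1)(1-U_2)}.
\]
Here $r_1\sim f_p$, $r_2\sim f_{d-p}$ and $U_1,U_2\in[u-n^{-3/4},u]$ are
independent. The resulting density is continuous, so it equals $f$ everywhere.
The moment bound is now immediate. Direct differentiation gives
$\int|f_m^{(r)}|\le Cm^{r/2}$. Since $f$ is a mixture of translates of
$b_2^{-1}f_{d-p}(\cdot/b_2)$ and $b_2\ge1-u$, the derivative bound follows.

The function $I_1$ is convex and vanishes at zero, and $b_1+b_2\le1$. Hence
$q=b_1r_1+b_2r_2$ implies $I_1(q)\le b_1I_1(r_1)+b_2I_1(r_2)$, and therefore
\[
(p-3)I_1(r_1)+(d-p-3)I_1(r_2)
\ge\min\Big(\frac{p-3}{b_1},\frac{d-p-3}{b_2}\Big)I_1(q)
=n\{1-\chi+o(1)\}I_1(q).
\]
We used $1/\theta>1/\tp=1-\chi$. The convolution formula now gives, uniformly in
$|q|<1$,
\begin{equation}\label{eq:fG}
f(q)\le Cn\,e^{-n\{1-\chi+o(1)\}I_1(q)},\qquad
G(q)\le Cn\,e^{n\{\chi+o(1)\}I_1(q)}.
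\end{equation}
As $I_1(q)\ge q^2/2$, this proves (i) for $f$. The bounds for $f_d$ follow
directly from its formula.

For (ii), evaluate $s$ and $\chi$ at $(\alpha_0,\theta)$; this affects only the
$o(1)$ terms. We have
\[
I_0(q)=\sum_{m\ge1}\frac{q^{2m}}{2m(2m-1)},\qquad
I_1(q)=\sum_{m\ge1}\frac{q^{2m}}{2m}.
\]
The ratios of the coefficients increase with $m$, so $I_1/I_0$ is increasing on
$(0,1)$. Put $q_*=(1-e^{-2s/\chi})^{1/2}$, so that $\chi I_1(q_*)=s$. Considering
$|q|\le q_*$ and $|q|\ge q_*$ separately, we obtain
\begin{equation}\label{eq:min}
\sup_{0<|q|\le1}\frac{\min\{\chi I_1(q),s\}}{I_0(q)}=\frac{s}{I_0(q_*)}.
\end{equation}
Both $s$ and $\chi$ decrease in $\theta$, so \eqref{eq:min} is nonincreasing in
$\theta$. Under Assumption~\ref{a:theta} it is therefore less than one. Combining
\eqref{eq:fG} with $G\le1/p_s=e^{ns+o(n)}$ gives
$G(q)\le Cn\,e^{(1-c)nI_0(q)}$. The entropy bound for binomial coefficients gives
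$\pi_n(q)\le C\sqrt n\,e^{-nI_0(q)}$. Since $I_0(q)\ge q^2/2$, (ii) follows.
\end{proof}

\begin{lemma}\label{l:quad}
Write $t=\sqrt n\,q$ and fix $J\ge1$. There is a polynomial $Q$ of degree at most
$4J$ such that the coefficients of $Q-1$ are $O(1/n)$ and, for every fixed
$k\ge0$,
\begin{align*}
\sum_qt^kG(q)\pi_n(q)&=\int t^kQ(t)f(q)\dd q+O(n^{-J}),\\
\sum_qt^k\pi_n(q)&=\int t^kQ(t)f_d(q)\dd q+O(n^{-J}).
\end{align*}
\end{lemma}

\begin{proof}
Stirling's series gives, uniformly over lattice points with $|q|\le1/2$,
\[
\log\frac{\pi_n(q)}{4n^{-1}f_d(q)}
=n\{I_1(q)-I_0(q)\}+\sum_{m=0}^Jn^{-m}\psi_m(q)+O(n^{-J-1}),
\]
where the $\psi_m$ are even analytic functions. We have $\psi_0(0)=0$, because
the expressions for $\pi_n(0)$ and $4n^{-1}f_d(0)$ are both asymptotic to
$4/\sqrt{2\pi n}$. Also $I_1-I_0=O(q^4)$. After substituting $q=t/\sqrt n$, the
term of order $n^0$ thus vanishes, and the coefficient of $n^{-m}$ is a
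polynomial in $t$ of degree at most $2m+2\le4m$. Exponentiating yields a
polynomial $Q$ with the stated degree and coefficients such that
\begin{equation}\label{eq:loc}
\pi_n(q)=4n^{-1}f_d(q)\{Q(t)+O(n^{-J-1}\log^Cn)\},\qquad|t|\le\log n .
\end{equation}

For a compactly supported function $\psi$ of class $C^r$, the Euler--Maclaurin
formula gives $|4n^{-1}\sum_q\psi(q)-\int\psi|\le Cn^{-r}\int|\psi^{(r)}|$. For
$\psi=t^kQ(t)f$, Lemma~\ref{l:ov}(i) bounds the right side by $Cn^{k/2+2J-r/2}$.
This is $O(n^{-J})$ if $r$ is chosen large. In the same way,
$4n^{-1}\sum_qf(q)=1+o(1)$. By Lemma~\ref{l:ov}, the points with $|t|>\log n$
contribute less than any power of $n$ to both $\sum_qt^kG\pi_n$ and
$4n^{-1}\sum_qt^kQf$. Multiplying \eqref{eq:loc} by $t^kG$ and summing over the
remaining points proves the first identity. The second is proved in the same way,
with $f_d$ in place of $f$.
\end{proof}

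\begin{proof}[Proof of Proposition~\ref{p:red}]
The variable $\int L\dd\pi$ has mean one. By Lemmas~\ref{l:ov}(i)
and~\ref{l:quad}, its second moment is $\sum_qG\pi_n=1+O(1/n)$. This proves (i).

For (ii), let $\eta=\pi-\rho_D\varsigma$. This signed measure annihilates
polynomials of degree at most $D$. Let $\mathcal K$ be any continuous function of
the overlap. By the Funk--Hecke formula \citep[Chapter 1]{daixu}, the integral
operator on $L^2(\varsigma)$ with kernel $\mathcal K$ multiplies spherical
harmonics of degree $l$ by $\int\mathcal K\,C_lf_d$, where $C_l$ is the
normalized Gegenbauer polynomial of degree $l$. In particular, it maps $\rho_D$
to a polynomial of degree at most $D$, which $\eta$ annihilates. It follows that
\begin{equation}\label{eq:FH}
\iint\mathcal K\dd\eta\dd\eta
=\iint\mathcal K\dd\pi\dd\pi
-\iint\mathcal K\,\rho_D(x)\rho_D(x')\dd\varsigma\dd\varsigma
=\sum_q\mathcal K\pi_n-\int\mathcal K\,\tilde Qf_d .
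\end{equation}
Here $\tilde Q=\sum_{l\le D}\|\rho^{(l)}\|^2_{L^2(\varsigma)}C_l$, and
$\rho^{(l)}$ is the harmonic component of $\rho_D$ of degree $l$. We regard
$\tilde Q$ as a polynomial in $t$. It has degree at most $D$ and does not depend
on $\mathcal K$.

For $\mathcal K=t^j$ with $j\le D$, the left side of \eqref{eq:FH} vanishes.
Lemma~\ref{l:quad} therefore gives $\int t^j(Q-\tilde Q)f_d=O(n^{-J})$ for
$j\le D$. The Gram matrix of $1,t,\dots,t^D$ under $f_d$ converges to the
nonsingular Gram matrix under $\cN(0,1)$. Since $Q-\tilde Q$ has degree at most
$D$, all of its coefficients are $O(n^{-J})$.

Finally, $(x^\top x')^k=n^{k/2}t^k$, so the expectation in (ii) equals
$n^{k/2}\iint t^kG\dd\eta\dd\eta$. By \eqref{eq:FH} and
Lemmas~\ref{l:ov}(i) and~\ref{l:quad}, it equals
\[
n^{k/2}\Big\{\int t^k(Q-\tilde Q)f\dd q+O(n^{-J})\Big\}=O(n^{k/2-J}).\qedhere
\]
\end{proof}

\section{Gaussian equivalence}\label{s:C}

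We first write integrals against $L\rho_D\dd\varsigma$ as Gaussian integrals. For
an integer partition $\lambda=(\lambda_1,\dots,\lambda_r)$, let
$\Pi_\lambda(x)=\prod_{j=1}^r\sum_{i=1}^nx_i^{\lambda_j}$, and let $o(\lambda)$
be the number of odd parts.

\begin{lemma}\label{l:rep}
Fix $D$ and $K$. Let $\lambda$ range over partitions of size at most $D$ whose
parts are all at least $3$, including the empty partition. There are nonrandom
coefficients with $|c_\lambda|\le Cn^{-o(\lambda)/2}$ and nonrandom signed
measures $\omega_\lambda$ on $\R^3$ such that, for every $H$ and every polynomial
$F$ of degree at most $K$,
\[
\int FL\rho_D\dd\varsigma=\sum_\lambda c_\lambda\int
\E_{g',\xi}\big\{F(g')\,\Pi_\lambda(g'+\mathrm i\sqrt{t_3}\,\xi)\big\}\,
\omega_\lambda(\mathrm dt_1,\mathrm dt_2,\mathrm dt_3).
\]
Here $g'\sim\cN(0,t_1H+t_2(P-H))$ and $\xi\sim\cN(0,P)$ are independent. Each
$\omega_\lambda$ has total variation at most $C$ and is supported within distance
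$Cn^{-1/2}$ of $(\theta,\tp,1)$.
\end{lemma}

\begin{proof}
All polynomials and derivatives in this proof are on the $d$-dimensional space
$\one^\perp$. A homogeneous polynomial $F$ of degree $l$ is uniquely the sum of a
harmonic polynomial $\mathcal HF$ and a multiple of $\|x\|^2$. We use two standard
facts. First \citep[Lemma 1.2.1]{daixu},
\begin{equation}\label{eq:proj}
\mathcal HF=\sum_{j\le l/2}
\frac{(-1)^j\|x\|^{2j}(\nabla^2)^jF}{2^jj!\prod_{i=1}^j(d+2l-2-2i)}.
\end{equation}
Second \citep[Theorem 5.14]{abr}, homogeneous harmonic polynomials $F,F'$ of
degree $l$ satisfy
\[
\int FF'\dd\varsigma=\frac{n^l}{d(d+2)\cdots(d+2l-2)}\,F(\partial)F'.
\]
Let $\mathsf m_l(x)=\E_\pi(W^\top x)^l/l!$. For $F$ homogeneous and harmonic of
degree $l$, we have
$\int F\dd\pi=F(\partial)\mathsf m_l=F(\partial)\mathcal H\mathsf m_l$.
Consequently
\[
\rho_D=\sum_{l\le D}\frac{d(d+2)\cdots(d+2l-2)}{n^l}\,\mathcal H\mathsf m_l,
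\]
and the prefactors are bounded.

The identity $\prod_i(1+zW_i)=(1-z^2)^{n/2}$ and exchangeability give
$\E_\pi(W_1\cdots W_j)=O(n^{-j/2})$. Expand $\mathsf m_l$ according to the
pattern of equal indices. A pattern with $j$ blocks of odd size has coefficient
$O(n^{-j/2})$. By inclusion--exclusion, its sum over distinct indices is a fixed
linear combination of the $\Pi_\lambda$ obtained by merging blocks. Merging
cannot increase the number of odd blocks, so the coefficient of $\Pi_\lambda$ in
$\mathsf m_l$ is $O(n^{-o(\lambda)/2})$. If $\lambda$ has a part $1$, then
$\Pi_\lambda=0$ on $\one^\perp$. If it has a part $2$, then
$\mathcal H\Pi_\lambda=0$. Thus
$\rho_D=\sum_\lambda c_\lambda\mathcal H\Pi_\lambda$, with $\lambda$ and
$c_\lambda$ as stated.

Next,
$\E_\xi\Pi_\lambda(x+\mathrm i\sqrt{t_3}\,\xi)
=\sum_j(-t_3/2)^j(\nabla^2)^j\Pi_\lambda(x)/j!$.
Compare this with \eqref{eq:proj} at $\|x\|^2=n$. By Lemma~\ref{l:mix}, on
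$\mathbb S$ the function $\mathcal H\Pi_\lambda$ is a signed mixture of these
expectations, with bounded total variation and with $t_3=1+O(n^{-1/2})$.

Finally, under $L\dd\varsigma$ and given $U=U(x)$, the vectors $Hx$ and $(P-H)x$
are independent and uniform on spheres of squared radii $nU$ and $n(1-U)$.
Consider a polynomial that is homogeneous in each of these two vectors. If either
degree is odd, its mean is zero, and so is its mean at $g'$. If the degrees are
$2j_1$ and $2j_2$, its conditional mean equals its mean under $\cN(0,P)$ times
\[
\frac{(nU)^{j_1}}{\prod_{i=1}^{j_1}(p+2i-2)}\cdot
\frac{\{n(1-U)\}^{j_2}}{\prod_{i=1}^{j_2}(d-p+2i-2)} .
\]
At $g'$ the corresponding factor is $t_1^{j_1}t_2^{j_2}$. We have
$nU/p=\theta+O(n^{-3/4})$ and $n(1-U)/(d-p)=\tp+O(n^{-3/4})$. Apply
Lemma~\ref{l:mix} with $N=p$ and with $N=d-p$, for moments up to order $K+D$.
Rescaling the two measures by these ratios and averaging over $U$ completes the
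proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ge} and Theorem~\ref{t:dim}(i)--(ii)]
Write $F=F_{y,A}$ and $\e=n^{-1/5}+\e_1+1\{k\ge4\}\e_2$, and note that $\e\le C$.
The symbol $K_n$ denotes an $\Op(1)$ function of $H$ that may change from line to
line. Take $J=2k+1$ and $D=4J$, and apply Lemma~\ref{l:rep} to $F^k$. Fix
$\lambda$ and a point $(t_1,t_2,t_3)$ in the support of $\omega_\lambda$. All
bounds below are uniform in this point and in $(y,A)$. Put
\[
\Sigma'=t_1H+t_2(P-H),\qquad\zeta=g'+\mathrm i\sqrt{t_3}\,\xi,\qquad
\Delta=\Sigma'-t_3P .
\]
Given $H$, we have $\E\zeta\zeta^\top=\Delta$ and
$\E\zeta g'^\top=\E g'g'^\top=\Sigma'$. Since $\langle\Sigma\rangle=1$, we have
$\Delta=(t_1-t_2)\Xi+O(n^{-1/2})P$. Hence
\begin{equation}\label{eq:Delta}
|\Delta_{ij}|\le Cn^{-1/2}\Gamma_{ij},\qquad\Gamma_{ij}:=1+\sqrt n\,|\Xi_{ij}|,
\end{equation}
including when $i=j$. We also write
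\[
F(g')=y^\top g'+\{g'^\top Ag'-\tr(\Sigma'A)\}+\kappa,\qquad
\kappa=\tr\{(\Sigma'-\Sigma)A\},\qquad|\kappa|\le C\e_1 .
\]

\emph{Step 1: expansion in graphs.}
Expand $\E\{F(g')^k\Pi_\lambda(\zeta)\}$ by Wick's formula. The number of terms
is bounded. Represent each part of $\lambda$ by a vertex $v$, with degree
$k_v\ge3$ equal to that part and a label $i_v$ summed over $\{1,\dots,n\}$. A
centered quadratic factor is never paired with itself. Following each pairing
through the quadratic factors produces three kinds of object attached to
vertices:
\begin{itemize}
\item \emph{plain edges}, possibly loops, carrying $\Delta$;
\item \emph{marked edges}, possibly loops, carrying $B_m=\Sigma'(A\Sigma')^m$ for
some $m\ge1$;
\item \emph{legs}, carrying the vector $\Sigma'(A\Sigma')^my$ for some $m\ge0$.
\end{itemize}
Marked edges and legs are called \emph{marks}. The other factors are the scalars
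$\kappa$, $y^\top\Sigma'(A\Sigma')^my$ with $m\ge0$, and $\tr\{(A\Sigma')^m\}$
with $m\ge2$. All of them are bounded. Every mark has Euclidean norm at most $C$,
and entries at most $C(\e_2+n^{-1/2})$ in absolute value. Furthermore,
\begin{equation}\label{eq:loops}
\|\diag(B_1)\|\le\e_1+Cn^{-1/2},\qquad
\sum_i|(B_m)_{ii}|\le C\|A\|_F^2\le C\quad(m\ge2).
\end{equation}

The sum over labels factorizes over the connected components of the graph. Define
the \emph{weight} of a component as the absolute value of its sum, multiplied by
$n^{-1/2}$ for each vertex of odd degree. These extra factors are supplied by
$c_\lambda$.

\emph{Step 2: every component has weight at most $K_n$, and every component
containing a mark has weight at most $K_n\e$.}
Bound each plain edge by $\|\Delta\|_\infty\le K_n\sqrt{\log n/n}$, and apply
Lemma~\ref{l:cs} to the marks. Each mark counts as one array, except that a loop
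carrying $B_m$ with $m\ge2$ counts as two copies of the vector with entries
$|(B_m)_{ii}|^{1/2}$. All these arrays have bounded norm, by \eqref{eq:loops}.
Suppose that $v$ occurs in $m_v$ arrays and meets $\ell_v$ plain half-edges. Then
the weight is at most $K_n(\log n)^Cn^{\sum_ve_v}$, where
\[
e_v=(1-m_v/2)_+-\ell_v/4-\tfrac12\,1\{k_v\text{ odd}\}.
\]
If $m_v=0$, then $\ell_v=k_v$. If $m_v=1$, then $\ell_v=k_v-2$ when the mark is a
$B_1$ loop, and $\ell_v=k_v-1$ otherwise. Since $k_v\ge3$, it follows that
$e_v\le-1/4$ except in the following three cases, in which $e_v=0$:
\begin{itemize}
\item[I.] $k_v=4$ and all four half-edges are plain;
\item[II.] $k_v=4$, with one $B_1$ loop and two plain half-edges;
\item[III.] $k_v$ is even and no half-edge is plain.
\end{itemize}
If some vertex is of none of these types, the weight is at most $K_nn^{-1/5}$.
Otherwise, since no edge can join type III to type I or II, there are two
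possibilities.

Suppose first that all vertices are of types I and II. Let $S$ be the set of
type II vertices, and $r$ the number of type I vertices. There are $2r+|S|$ plain
edges. For fixed labels $i_S$, let $Z(i_S)$ be the sum, over the other $r$
labels, of the product of the bounds \eqref{eq:Delta} on these edges. The array
$Z$ depends only on $H$. The $\Gamma_{ij}$ have bounded moments, so the
inequalities of Minkowski and H\"older give $\E Z(i_S)^2\le Cn^{-|S|}$. Hence
$\|Z\|=\Op(1)$. By Cauchy--Schwarz, the weight is at most
$\|Z\|\,\|\diag(B_1)\|^{|S|}$. This is at most $K_n$, and at most $K_n\e$ if $S$
is nonempty.

Suppose next that all vertices are of type III. If there is a $B_1$ loop,
Lemma~\ref{l:cs} bounds the weight by $C\|\diag(B_1)\|\le C\e$. If there is none,
then $m_v=k_v\ge4$ for all $v$. Bound one mark by its largest entry. Every label
still occurs in at least two arrays, so the weight is at most $C(\e_2+n^{-1/2})$.
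This last case requires $k\ge4$. Indeed, two or more vertices have at least eight
half-edges, and each factor of $F^k$ supplies at most two. A single vertex has
only legs and loops with $m\ge2$, and these use at least one factor of $F^k$ per
half-edge. This completes Step 2.

\emph{Step 3: summation.}
The terms without marks sum to $\E F(g')^k\,\E\Pi_\lambda(\zeta)$. By Step 2,
\[
\big|c_\lambda\E\{F(g')^k\Pi_\lambda(\zeta)\}
-c_\lambda\E F(g')^k\,\E\Pi_\lambda(\zeta)\big|\le K_n\e,\qquad
|c_\lambda\E\Pi_\lambda(\zeta)|\le K_n .
\]
The moment $\E F(g')^k$ is a fixed polynomial in the bounded scalars of Step 1.
Replacing $\Sigma'$ by $\Sigma$ sets $\kappa$ to zero and changes the other
scalars by $O(n^{-1/2})$. Thus $|\E F(g')^k-\E_gF(g)^k|\le C\e$. Using
Lemma~\ref{l:rep} also for the constant polynomial, we obtain
\begin{equation}\label{eq:sph}
\Big|\int F^kL\rho_D\dd\varsigma-\E_gF(g)^k\int L\rho_D\dd\varsigma\Big|
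\le K_n\e .
\end{equation}
The polynomial $F^k$ has degree at most $2k$. Since $|\tr(\Sigma A)|\le C\sqrt n$,
its coefficient tensors have norm at most $Cn^{k/2}$. By
Proposition~\ref{p:red}(ii), replacing $\rho_D\dd\varsigma$ by $\mathrm d\pi$ in
\eqref{eq:sph} costs at most $K_nn^{k-J/2}=K_nn^{-1/2}$, uniformly in $(y,A)$.

Let $L^-(x)=p_s^{-1}1\{U(x)<u-n^{-3/4}\}$. By Lemma~\ref{l:beta} and Markov's
inequality, $\int L^-\dd\pi=\Op(e^{-cn^{1/4}})$. The fraction of acceptable
assignments is $p_s\int(L+L^-)\dd\pi$, so Proposition~\ref{p:red}(i) gives
Theorem~\ref{t:dim}(i), together with
\begin{equation}\label{eq:shell}
\PP_\theta\{U(W)<u-n^{-3/4}\}=\Op(e^{-cn^{1/4}}).
\end{equation}
Moreover,
\[
\E_\theta F(W)^k=\frac{\int F^k(L+L^-)\dd\pi}{\int(L+L^-)\dd\pi},
\]
and $|F|\le Cn$ on $\mathbb S$. Theorem~\ref{t:ge} follows. Taking $k=2$ and
$A=0$ gives Theorem~\ref{t:dim}(ii).
\end{proof}

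\section{Asymptotic normality and inference}\label{s:D}

Up to a multiple of $\one$, the observed outcome vector is
$\mu+D_\delta W+\bar\tau W/2$. The vector $\hat e$ is its projection onto the
orthogonal complement of $\one$ and $W$. Since $\sum_i\delta_i=0$,
\begin{equation}\label{eq:ehat}
\hat\tau_\unadj-\bar\tau=\frac{2\mu^\top W}n,\qquad
\hat e=\mu+D_\delta W-\frac{\delta^\top W}{n}\one-\frac{\mu^\top W}{n}W .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:adj}]
Let $N^2=\|\mu\|^2+\|\delta\|^2$ and $B=H-uI$, and define
\[
y=(1+\gamma u)\mu-\gamma H\mu,\qquad A=\tfrac12(BD_\delta+D_\delta B).
\]
Direct multiplication gives
\[
\Sigma B=B\Sigma=\theta\tp\,\Xi,\qquad
B\Sigma B=\theta(1-u)^2H+\tp u^2(P-H),\qquad\langle B\Sigma B\rangle=u(1-u).
\]
In particular, $\tr(\Sigma A)=\theta\tp h^\top\delta$. We also have
$W^\top AW=W^\top HD_\delta W$, because $W^\top D_\delta W=0$. Since
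$W^\top\hat e=0$, we may replace $H_{ii}$ by $h_i$ in \eqref{eq:est}.
Substituting \eqref{eq:ehat} and using $\sum_ih_i=0$, we get
\begin{gather*}
\tfrac n2\{\hat\tau(\gamma)-\bar\tau\}=F_{y,-\gamma A}(W)+\gamma\,\mathrm{Rem},\\
\mathrm{Rem}=\{U(W)-u\}\mu^\top W
+\theta\tp\{(h\circ\mu)^\top W-(\delta^\top W)(h^\top W)/n\}.
\end{gather*}
Note that $|h^\top W|/n\le\|h\|_\infty=\op(1)$. Theorem~\ref{t:dim}(ii) and
\eqref{eq:shell} therefore give $\E_\theta\mathrm{Rem}^2\le\op(1)N^2$. Here and
in the next paragraph, $\op(1)$ and $\Op(1)$ depend only on $H$.

We have $\|y\|+\|A\|_F\le CN$. By Lemma~\ref{l:hat} and $\langle\Xi\rangle=0$,
\begin{align*}
\|\diag(\Sigma A\Sigma)\|&=\theta\tp\|(\Xi\circ\Sigma)\delta\|\le\op(1)N,\\
|\tr(HA)|+|\tr(PA)|&=(2-u)|h^\top\delta|\le\Op(1)N .
\end{align*}
Thus $\e_1=\op(1)$ for the pair $(y,-\gamma A)/(CN)$. The Gaussian second moment
is $\E_gF_{y,-\gamma A}(g)^2=y^\top\Sigma y+2\gamma^2\tr\{(\Sigma A)^2\}$. Here
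$4y^\top\Sigma y/d=\Psi_\gamma(v_1,v_2)$, and Lemma~\ref{l:hat}(ii) gives
\[
2\tr\{(\Sigma A)^2\}
=\delta^\top\{(\Sigma B)\circ(\Sigma B)+(B\Sigma B)\circ\Sigma\}\delta
=\{u(1-u)+\op(1)\}\|\delta\|^2 .
\]
Theorem~\ref{t:ge} with $k=2$ proves (i).

Under Assumption~\ref{a:y}, both $N^2/n$ and $\sigma_\gamma^2$ are bounded away
from zero and infinity in probability. For the latter, note that
$\sigma_\gamma^2\ge\sigma^2_\cre(1-R^2)$. Moreover,
\[
\|\Sigma y\|_\infty+\|A\|_2
\le C(\|\mu\|_\infty+\|H\mu\|_\infty+\|\delta\|_\infty)=\op(N),
\]
so $\e_2=\op(1)$ for the normalized pair. For $r\ge3$, the $r$th cumulant of
$F_{y,-\gamma A}(g)$ is a bounded linear combination of $\tr\{(\Sigma A)^r\}$ and
$y^\top\Sigma(A\Sigma)^{r-2}y$. It is therefore at most
$CN^2\|A\|_2^{r-2}=\op(N^r)$ in absolute value. By Theorem~\ref{t:ge}, every
$\PP_\theta$-moment of $2F_{y,-\gamma A}(W)/(\sqrt n\,\sigma_\gamma)$ converges
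in probability to the corresponding standard normal moment. Every subsequence has
a further subsequence along which all these moments converge almost surely. The
method of moments and the bound on $\mathrm{Rem}$ prove (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inf}]
By \eqref{eq:ehat} and Theorem~\ref{t:dim}(ii),
$\|\hat e-\mu-D_\delta W\|=\Op(1)$. Hence, for $B\in\{H,P-H\}$,
\[
\hat e^\top B\hat e=\mu^\top B\mu+2\mu^\top BD_\delta W
+W^\top D_\delta BD_\delta W+\Op(\sqrt n).
\]
We have
$\|D_\delta B\mu\|+\|D_\delta BD_\delta\|_F
\le\|\delta\|_\infty(\|\mu\|+\|\delta\|)=\op(n)$.
Since $\e_1\le C$ always, Theorem~\ref{t:ge} with $k=2$ shows that
$\E_\theta F_{y,A}(W)^2\le\Op(1)(\|y\|+\|A\|_F)^2$ for all $y$ and $A$. So the
two terms involving $W$ sum to $\tr(\Sigma D_\delta BD_\delta)+\op(n)$. By
Lemma~\ref{l:hat}(ii),
\[
\tr(\Sigma D_\delta BD_\delta)=\delta^\top(\Sigma\circ B)\delta
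=\langle B\rangle\|\delta\|^2+\op(n).
\]
It follows that $\hat v_j=v_j+S_\tau^2+\op(1)$ for $j=1,2$. The first claim now
follows from \eqref{eq:sig}.

The variance $\sigma_\gamma^2$ is minimized over $\gamma\ge0$ at
$\gamma^\circ=\gamma_*(v_1+S_\tau^2,v_2+S_\tau^2)\le1/(1-u)$. Since
$1/v_2=\Op(1)$, we have $\hat\gamma-\gamma^\circ=\op(1)$. By
Theorem~\ref{t:adj}(i),
\[
\hat\tau(\hat\gamma)-\hat\tau(\gamma^\circ)
=(\hat\gamma-\gamma^\circ)\{\hat\tau(1)-\hat\tau(0)\}=\op(n^{-1/2}).
\]
Applying Theorem~\ref{t:adj}(ii) at $\gamma^\circ$, and using the first claim,
completes the proof.
\end{proof}

\section{Minimax risk}\label{s:E}

Put $H^+=H+\one\one^\top/n$ and $U^+(w)=w^\top H^+w/n$. For a fixed
$w\in\{-1,1\}^n$ with mean $\bar w$, the variable $U^+(w)$ has the law of
$\bar w^2+(1-\bar w^2)U$, where $U$ has density $\varphi$. In particular,
$U^+(w)$ is stochastically at least $U$.

\begin{lemma}\label{l:ent}
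Suppose that Assumption~\ref{a:x} holds, and fix $\vartheta\in(0,1)$. Uniformly
over designs $\nu$ with entropy at least
$n\{\log2-s(\alpha_0,\vartheta)\}-\op(n)$, we have
$\E_\nu U^+(W)\ge\alpha_0\vartheta-\op(1)$.
\end{lemma}

\begin{proof}
Write $s_0=s(\alpha_0,\vartheta)$. The beta law has the convex rate function
\[
\mathcal I(t)=\frac12\Big\{\alpha_0\log\frac{\alpha_0}t
+(1-\alpha_0)\log\frac{1-\alpha_0}{1-t}\Big\},\qquad
\mathcal I(\alpha_0\vartheta)=s_0 .
\]
Let $\beta=-\mathcal I'(\alpha_0\vartheta)>0$. Then $\beta t+\mathcal I(t)$ is
minimized at $t=\alpha_0\vartheta$, so Laplace's method gives
$\E e^{-\beta nU}=\exp\{-n(\beta\alpha_0\vartheta+s_0)+o(n)\}$. By stochastic
domination and Markov's inequality, with probability at least $1-1/n$,
\[
\log\sum_{w\in\{-1,1\}^n}e^{-\beta nU^+(w)}
\le n(\log2-\beta\alpha_0\vartheta-s_0)+o(n).
\]
By the Gibbs variational inequality, the left side is at least
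$\mathrm{Entropy}(\nu)-\beta n\E_\nu U^+$ for every $\nu$. Rearranging proves the
lemma.
\end{proof}

\begin{lemma}\label{l:bayes}
If $\alpha\to\alpha_0\in(0,1)$, then $\mathcal R(\nu)\ge V(\E_\nu U^+)-o(1)$,
uniformly over $H$ and $\nu$.
\end{lemma}

\begin{proof}
Fix $\varrho\in(0,1)$. Consider the prior
$Y_i(1)=m_i+\bar\tau/2+\delta_i$, $Y_i(0)=m_i-\bar\tau/2-\delta_i$, with
independent
\[
m\sim\cN\big(0,\tfrac\varrho4\{a_1H^++a_2(I-H^+)\}\big),\qquad
\delta\sim\cN(0,\tfrac\varrho4TP),\qquad\bar\tau\sim\cN(0,1).
\]
By the law of large numbers for chi-square variables, the prior gives
$\mathcal C$ probability $1-o(1)$, and this probability does not depend on $H$.

Given $W=w$, we observe $Y=\bar\tau w/2+m+D_w\delta$. The noise $m+D_w\delta$ is
Gaussian, with covariance matrix
\[
\tfrac\varrho4(\Lambda-Tww^\top/n),\qquad
\Lambda=(a_1+T)H^++(a_2+T)(I-H^+).
\]
By the Sherman--Morrison formula,
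\[
\{w^\top(\Lambda-Tww^\top/n)^{-1}w\}^{-1}
=(w^\top\Lambda^{-1}w)^{-1}-T/n=V(U^+(w))/n .
\]
So the posterior of $\sqrt n\,\bar\tau$ is normal, with variance
$v_w=\varrho V(U^+(w))+O(1/n)$ and $v_w\le a_1$.

Use the truncated loss $\min\{n(\hat\tau-\bar\tau)^2,K\}$. By Anderson's lemma,
the posterior risk of any estimator is at least $v_w-\E(a_1Z^2-K)_+$, where
$Z\sim\cN(0,1)$. Outcomes outside $\mathcal C$ contribute at most $K\cdot o(1)$
to the Bayes risk. Therefore
\[
\mathcal R(\nu)\ge\varrho\,\E_\nu V(U^+)-\E(a_1Z^2-K)_+-o(1).
\]
The function $V$ is bounded and convex on $[0,1]$. Apply Jensen's inequality, and
then let $K\to\infty$ and $\varrho\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mm}]
The variance \eqref{eq:sig} is nondecreasing in $v_1$, $v_2$ and $S_\tau^2$. By
Theorem~\ref{t:adj}(i), the maximum risk over $\mathcal C$ of the procedure in
part (i) is
\[
\Psi_\gamma(a_1+T,a_2+T)-T+\op(1)=V(\alpha_0\theta)+\op(1).
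\]
Letting $\theta\downarrow\theta_+$ gives the upper bound in (ii).

Since $V$ is continuous and nondecreasing, the lower bounds follow from
Lemmas~\ref{l:ent} and~\ref{l:bayes} with suitable choices of $\vartheta$. For
(i), take $\vartheta=\theta$: by Theorem~\ref{t:dim}(i), the entropy of
$\ReM(\theta)$ is $n\{\log2-s(\alpha_0,\theta)\}+\op(n)$. For arbitrary designs,
take $\vartheta=\theta_-$, for which the entropy restriction is vacuous. For
complete randomization, whose entropy is $n\log2-O(\log n)$, let
$\vartheta\uparrow1$.
\end{proof}

\section{Justification of assumptions}\label{s:F}

\begin{proof}[Proof of Proposition~\ref{p:thr}]
As $\theta$ increases from $0$ to $1$, $s$ decreases from $\infty$ to $0$, and
$\chi$ decreases from $\alpha$ to $0$. By \eqref{eq:min}, which holds for all
$\alpha$ and $\theta$, condition \eqref{eq:T} persists when $\theta$ is
increased. It implies $s<\log2$, so $\theta_-\le\theta_+$. As $\theta\to1$, we
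have $s=O\{(1-\theta)^2\}$ and $\chi\asymp1-\theta$. Thus
$I_0(q_*)\ge q_*^2/2=\{1+o(1)\}s/\chi>s$, which proves $\theta_+<1$.

The equation $s=\log2$ can be written as
\[
\log\theta_-=-\frac{\log4}\alpha
+\frac{1-\alpha}\alpha\log\frac{1-\alpha}{1-\alpha\theta_-}.
\]
The last term is negative, so $\theta_-\to0$ as $\alpha\to0$. That term then
tends to $-1$, which gives the expansion of $\theta_-$. Now fix $\eta>0$ and take
$\theta=(1+\eta)\theta_-$. Then $s=\log2-\frac\alpha2\log(1+\eta)+o(\alpha)$. For
small $\alpha$ we have $2s/\chi\ge1/\alpha$, so $1-q_*\le e^{-1/\alpha}$ and
$\log2-I_0(q_*)=O(\alpha^{-1}e^{-1/\alpha})=o(\alpha)$. Hence \eqref{eq:T} holds
for small $\alpha$, and $\theta_+/\theta_-\to1$.

Finally, Lemma~\ref{l:beta} holds for every fixed $\theta\in(0,1)$. The expected
number of acceptable assignments is therefore at most
$2^np_a=e^{n(\log2-s)+o(n)}$. This tends to zero if $\theta<\theta_-(\alpha_0)$.
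\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:alg}]
Define $\beta$ by $(\log\varphi)'(u)=\beta n/2$. Then
$\beta\to(1-\theta)/\{\theta(1-\alpha_0\theta)\}$, and the condition on $\theta$
says that this limit is less than one. Consider the distribution on $\{-1,1\}^n$
\[
\nu(w)\propto e^{-\beta nU^+(w)/2}\propto e^{w^\top Bw/2},\qquad
B=\beta(I-H^+).
\]
\citet{ekz} prove that, if $0\preceq B\prec I$, the single-site Glauber chain for
such a distribution has spectral gap at least $(1-\|B\|_2)/n$. Since
$\min_w\nu(w)\ge e^{-Cn}$, running $O(n^2)$ steps gives a draw within total
variation distance $e^{-2n}$ of $\nu$.

Reject a draw $w$ unless it has equal arms and $U(w)\le u$. Otherwise keep it
with probability $e^{-\beta n\{u-U(w)\}/2}$. For exact draws from $\nu$, a kept
draw is uniform on the acceptable set $\mathcal A$, and the probability of
keeping a draw is
\[
\frac{|\mathcal A|\,e^{-\beta nu/2}}{\sum_we^{-\beta nU^+(w)/2}} .
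\]
By log-concavity, $\varphi(t)e^{-\beta nt/2}$ is maximized at $t=u$. Stochastic
domination and Markov's inequality thus bound the denominator by
$n2^n\varphi(u)e^{-\beta nu/2}$, with probability at least $1-1/n$. By
Theorem~\ref{t:dim}(i) and Lemma~\ref{l:beta},
$|\mathcal A|\ge c\,2^nn^{-3/2}\varphi(u)$ with probability tending to one. On
these events each attempt succeeds with probability at least $cn^{-5/2}$. Make
$n^4$ independent attempts and return the first success. The total variation
error is at most $n^4e^{-2n}+e^{-cn^{3/2}}\le e^{-n}$.
\end{proof}

\end{document}
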